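\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ree}{\operatorname{Re}}

\title[The least type of a non-hyperbolic pseudoconvex domain]{The least type at which Gromov hyperbolicity\\ and comparability of invariant metrics fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all bounds on the D'Angelo type and the Levi corank which force a smooth bounded pseudoconvex domain in $\C^n$ to be Gromov hyperbolic for the Kobayashi distance. Exactly the same bounds force the Carath\'eodory--Reiffen and Kobayashi--Royden metrics to be comparable. In particular, for either property the least type of a counterexample is $6$ in $\C^3$ and $4$ in $\C^n$, $n\ge4$. The counterexamples are arbitrarily small polynomial perturbations of convex ellipsoids and are $h$-extendible at every boundary point. We also give a Gromov hyperbolic domain of finite type on which the two metrics are not comparable.
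\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$ and an integer $L\ge1$, write $\sigma=\beta(1-w)^L$, and put
\begin{align*}
 \Omega_6&=\{|w|^2+|z_1|^6+|z_2|^4+|\sigma z_1z_2|^2+|\sigma^4z_1^2|^2<1\}\subset\C^3,\\
 \Omega_4&=\{|w|^2+|z_1^2-\sigma z_3|^2+|z_2|^4+|z_3|^4+|\sigma z_1z_2|^2+|\sigma^4z_1^2|^2<1\}\subset\C^4.
\end{align*}
The subscripts are the types of these domains. We shall show that they are counterexamples of least possible type to two statements about smooth bounded pseudoconvex domains of finite type.

The first statement is that the Kobayashi distance $k_\Omega$ is Gromov hyperbolic. This holds for strongly pseudoconvex domains \cite{BB}, for convex and $\C$-convex domains \cite{Zimmer,Sarkar}, in $\C^2$ \cite{Fiacchi}, and when the Levi corank is at most one \cite{Zhang,GW}. The second statement is that the Carath\'eodory--Reiffen metric $\gamma_\Omega$ and the Kobayashi--Royden metric $\kappa_\Omega$ are comparable; see \cite[Problem~7.3.2]{List}. This holds in $\C^2$ \cite{Catlin89} and in Levi corank one \cite{Cho}. Recently Edigarian \cite{E} disproved both statements with the domain
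\[
 \{|w|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\}.
\]
It has type $8$, and the failure occurs at a point which is not $h$-extendible. Our main result locates the exact threshold in every dimension.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0\le c\le n-1$ and $2\le m<\infty$. Let $\mathcal D$ be the class of bounded pseudoconvex domains in $\C^n$ with $C^\infty$ boundary which have Levi corank at most $c$ and D'Angelo type at most $m$ at every boundary point. The following are equivalent:
\begin{enumerate}
\item $(\Omega,k_\Omega)$ is Gromov hyperbolic for every $\Omega\in\mathcal D$;
\item $\gamma_\Omega$ and $\kappa_\Omega$ are comparable on every $\Omega\in\mathcal D$;
\item $c\le1$, or $m<4$, or $c=2$ and $m<6$.
\end{enumerate}
In particular, for either property the least type of a counterexample is $6$ in $\C^3$ and $4$ in $\C^n$ for $n\ge4$.
\end{theorem}

Type less than $4$ means strong pseudoconvexity, so Theorem~\ref{thm:main} follows from the next two theorems.

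\begin{theorem}\label{thm:examples}
Let $\Omega$ be $\Omega_6$ or $\Omega_4$, and let $p$ be the point $z=0$, $w=1$.
\begin{enumerate}
\item $\Omega$ is a bounded pseudoconvex domain with smooth real-analytic boundary, and every boundary point is $h$-extendible.
\item The Levi corank is at most $2$ for $\Omega_6$ and at most $3$ for $\Omega_4$. Every boundary point has type at most $4$, except for $p\in\partial\Omega_6$, which has type $6$.
\item For every $T>0$ there are maps $\iota_j:[-T,T]^2\to\Omega$ tending to $p$ such that
\[
 k_\Omega(\iota_j(u,v),\iota_j(u',v'))\longrightarrow\max\{|u-u'|,|v-v'|\}.
\]
In particular, $(\Omega,k_\Omega)$ is not Gromov hyperbolic.
\item There are $x_j\to p$ and $X_j\ne0$ with
\[
 \gamma_\Omega(x_j;X_j)\le\operatorname{dist}(x_j,\partial\Omega)^{1/200}\kappa_\Omega(x_j;X_j).
\]
There are also $y_j,y_j'\to p$ with $c_\Omega(y_j,y_j')\to0$ and $k_\Omega(y_j,y_j')\to\infty$.
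\end{enumerate}
The same holds in all higher dimensions if the squared moduli of the new coordinates are added to the defining function.
\end{theorem}

\begin{theorem}\label{thm:positive}
Let $\Omega\subset\C^n$ be bounded and pseudoconvex with $C^\infty$ boundary. Suppose that each boundary point either has Levi corank at most $1$ and finite type, or has Levi corank $2$ and type less than $6$. Then $\kappa_\Omega\le C\gamma_\Omega$, and $(\Omega,k_\Omega)$ is Gromov hyperbolic.
\end{theorem}

For $\beta=0$ the two examples become convex ellipsoids, which have both properties. Since $\beta$ and $L$ are arbitrary, neither property is stable under small perturbations, and neither is determined near $p$ by a finite jet of the boundary at $p$. Theorem~\ref{thm:examples} also shows that $h$-extendibility does not imply Gromov hyperbolicity. It is not necessary either, and for an individual domain the two properties may differ.

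\begin{theorem}\label{thm:det}
Let $z$ range over the complex $2\times2$ matrices, with the Hilbert--Schmidt norm. The domain
\[
 \{(z,w)\in\C^5:|w|^2+|\det z|^2+|z|^6<1\}
\]
is pseudoconvex, smooth, of type $6$, and not $h$-extendible at $(0,1)$. It is Gromov hyperbolic, but its metrics $\gamma$ and $\kappa$ are not comparable.
\end{theorem}

The mechanism in Theorem~\ref{thm:examples} is as follows. The fibers of $z_1z_2$ contain annuli of large modulus, as in Herbort's domain \cite{Herbort}. These replace the cubic of \cite{E}, from which we take the product construction and the use of localization. The factor $\sigma$ makes the annuli appear only along a tangential approach to $p$, where no single weighted model sees them. The term $z_1^2-\sigma z_3$, borrowed from D'Angelo's example of non-semicontinuity \cite{DAngelo80}, makes room for them in type $4$.

For Theorem~\ref{thm:positive} we show that the domain can be rescaled, along every approach to the boundary, to a model without complex curves. We then prove that this condition implies both properties in any dimension and any corank (Theorem~\ref{thm:uniform}). The normal form and the corank-one scaling are those of \cite{Catlin89,Cho}. The bounded holomorphic functions come from Catlin's scheme of bumping and $L^2$ estimates \cite{Catlin89}, with compactness in place of explicit estimates. Hyperbolicity comes from an expansion criterion of the kind introduced by Wang and Zimmer \cite{WZ}; see also \cite{GW}. We do not obtain a necessary and sufficient condition for an individual domain to be hyperbolic.

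Sections~\ref{sec:type}--\ref{sec:negative} prove Theorem~\ref{thm:examples}. Section~\ref{sec:scaling} constructs the scalings, Section~\ref{sec:car} estimates the metrics, and Section~\ref{sec:hyp} completes the proof of Theorem~\ref{thm:positive}. Section~\ref{sec:det} proves Theorem~\ref{thm:det}.

\section{Preliminaries}

We write $\D$ for the unit disc, $\HH=\{\Ree\zeta<0\}$, and $\B_R$ for the Euclidean ball of radius $R$ about $0$, with $\B=\B_1$. We normalize by $\kappa_\D(0;1)=1$, and $c_\Omega$ is the Carath\'eodory distance. Let $\hat\kappa_\Omega(x;\cdot)$ be the largest seminorm below $\kappa_\Omega(x;\cdot)$. Then $\gamma_\Omega\le\hat\kappa_\Omega$, and $k_\Omega$ is the integrated distance of both $\kappa_\Omega$ and $\hat\kappa_\Omega$ \cite{Royden,Kobayashi}. The formula for the distance of the ball gives
\begin{equation}\label{eq:ball}
 k_\B(x,y)\le R\quad\Longrightarrow\quad |x-y|\le2\cosh R\,(1-|x|^2)^{1/2}.
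\end{equation}

A metric space is Gromov hyperbolic if, for any four points, the two largest of the three sums of opposite distances differ by a bounded amount. Equivalently, for some base point $o$ the products $(x|y)=\frac12(d(o,x)+d(o,y)-d(x,y))$ satisfy $(x|z)\ge\min\{(x|y),(y|z)\}-C$. For geodesic spaces this property is invariant under quasi-isometries \cite{BH}.

Type always means D'Angelo one-type. A finite type point is $h$-extendible if its Catlin and D'Angelo multitypes agree, or equivalently if it has a weighted homogeneous model of finite type \cite{Yu}. Points of type at most $4$ are $h$-extendible, both multitypes being $(1,2,\dots,2,4,\dots,4)$.

The notation $\LL u\ge M$ means that the complex Hessian of $u$ is at least $M$ times the identity. We use three known results.
\begin{enumerate}
\item[(P)] Let $K$ be a compact subset of a real-analytic pseudoconvex hypersurface containing no germ of a complex curve. For every $M$ there is a smooth function $\lambda$ with $0\le\lambda\le1$ and $\LL\lambda\ge M$ near $K$. Indeed, such a hypersurface has finite type \cite{DAngelo}, hence Catlin's property (P) \cite{Catlin84,Sibony}.
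\item[(H)] Let $D$ be a bounded pseudoconvex open set, $\phi$ plurisubharmonic on $D$, and $\alpha$ a smooth $\bar\partial$-closed $(0,1)$-form. If $\LL\phi\ge1$ near the support of $\alpha$, then $\bar\partial g=\alpha$ has a solution with $\int_D|g|^2e^{-\phi}\le2\int_D|\alpha|^2e^{-\phi}$ \cite[\S4.4]{Hormander}.
\item[(K)] On a smooth bounded pseudoconvex domain, for every $s\ge 0$ and every $\bar\partial$-closed $(0,1)$-form $\alpha$ smooth up to the boundary, $\bar\partial g=\alpha$ has a solution with $\|g\|_{W^s}\le C_s\|\alpha\|_{W^s}$ \cite{Kohn}.
\end{enumerate}

\section{The examples are smooth and of types six and four}\label{sec:type}

Both domains have the form $\Omega=G^{-1}(\B)$, where
\[
 G=(w,\ \sigma z_1z_2,\ z_2^2,\ \sigma^4z_1^2,\ E).
\]
Here $E=z_1^3$ for $\Omega_6$ and $E=(z_1^2-\sigma z_3,\,z_3^2)$ for $\Omega_4$. In higher dimensions the new coordinates are appended to $E$.

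\begin{proof}[Proof of Theorem~\ref{thm:examples}, (1) and (2)]
The bounds on $w$, $z_2^2$ and $E$ show that $\Omega$ is bounded, and $|G|^2$ is plurisubharmonic. Give $z_3$ weight $2$ in $\Omega_4$, and give all other $z_j$ weight $1$. The components of $G$ other than $w$ are weighted homogeneous in $z$, and they vanish simultaneously only for $z=0$. Hence $\Omega$ retracts onto the disc $\{z=0\}$, and the derivative of $|G|^2$ along the weighted dilations is positive where $z\ne0$. At boundary points with $z=0$ the $w$-derivative is nonzero. So $\Omega$ is connected and smoothly bounded.

The Levi null space is $\ker dG$. Since $w$ and the new coordinates are components of $G$, the bounds on the corank follow.

Let $\varphi$ be a curve germ at $q\in\partial\Omega$, of multiplicity $m$, and let $l=\ord_0(G\circ\varphi-G(q))$. As in \cite[Proposition~3.2]{E}, the coefficient of $|\zeta|^{2l}$ in $|G\circ\varphi|^2-1$ is positive, so this function has order at most $2l$. Put $d=3$ if $q=p\in\partial\Omega_6$, and $d=2$ otherwise. We claim that $l\le dm$. If not, then $w\circ\varphi$ is constant modulo $\zeta^{dm+1}$. We may therefore freeze $w=w(q)$ in $G$, and some $z_j\circ\varphi-z_j(q)$ has order $m$. But for each $j$ the frozen map has a component which is a nonzero multiple of $z_j^e$ with $1\le e\le d$. For $j=1$ this is $\sigma^4z_1^2$ if $q\ne p$, and the first component of $E$ if $q=p$. Hence $l\le dm$ after all, and the type is at most $2d$.

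At $p\in\partial\Omega_6$ the $z_1$-direction has contact $6$. With weights $\frac16,\frac14,1$ for $z_1,z_2,w-1$, the terms containing $\sigma$ have weight greater than $1$. The model at $p$ is thus an ellipsoid, and $p$ is $h$-extendible. All other points have type at most $4$.
\end{proof}

\section{The annuli and the product maps}

Let $\omega\ne1$ tend to $1$ on the unit circle, and put
\[
 \mu=|\sigma(\omega)|\to0,\qquad \varepsilon=\mu^{12},\qquad a=\mu^{23/2}.
\]
Define $b\in(0,1)$ by $(1-a^2)(1-b^2)=\varepsilon^2$, and let
\[
 W(\eta)=\omega\sqrt{1-a^2}\,\frac{b+\eta}{1+b\eta},\qquad \eta\in\D .
\]
For $\eta$ in a fixed compact set, $W(\eta)-\omega=O(a^2)=o(|1-\omega|)$. Thus $|\sigma(W(\eta))|/\mu\to1$. For $\mu^{1/4}<|\xi|<\frac12$ let $\psi(\xi,\eta)$ be the point with
\[
 w=W(\eta),\qquad z_2=\mu^6\xi,\qquad z_1=\frac{a}{\sigma(w)z_2},\qquad
 z_3=\frac{z_1^2}{\sigma(w)}\quad(\text{for }\Omega_4),
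\]
all other coordinates being zero. Then $z_1=O(\mu^{17/4})$, and so
\[
 \sigma^4z_1^2=O(\mu^{25/2}),\qquad z_1^3=O(\mu^{51/4}),\qquad z_3^2=O(\mu^{15}).
\]
Consequently $\psi\to p$, $G\circ\psi=(W(\eta),a,\varepsilon\xi^2,O(\varepsilon\mu^{1/2}))$, and
\begin{equation}\label{eq:depth}
 1-|G\circ\psi|^2=\varepsilon^2\Bigl(\frac{1-|\eta|^2}{|1+b\eta|^2}-|\xi|^4-O(\mu)\Bigr).
\end{equation}
In particular, $\psi(\cdot,0)$ maps the whole annulus into $\Omega$ when $\mu$ is small. Put
\[
 \ell=\sqrt{\log(1/\mu)},\qquad \Psi(\zeta,\eta)=\psi(e^{\ell\zeta},\eta).
\]
On a compact subset of $\HH\times\D$ we have $e^{\ell\zeta}\to0$ and eventually $|e^{\ell\zeta}|>\mu^{1/8}$. By \eqref{eq:depth}, this subset is eventually mapped into $\Omega$. Exhausting $\HH\times\D$ by products, we obtain
\begin{equation}\label{eq:upper}
 \limsup_{\mu\to0}k_\Omega(\Psi(\zeta,\eta),\Psi(\zeta',\eta'))\le\max\{k_\HH(\zeta,\zeta'),k_\D(\eta,\eta')\}.
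\end{equation}

The lower bound along the annulus rests on Royden localization.

\begin{lemma}\label{lem:local}
Fix $R>0$ and $\eta\in\D$. There is $C$ with the following property. If $\mu$ is small, $x=\psi(\xi,\eta)\in\Omega$ and $k_\Omega(x,y)<R$, then $\pi=z_2/\sqrt{C\varepsilon}$ satisfies $0<|\pi(y)|<1$ and
\[
 \kappa_\Omega(y;Y)\ge\tanh R\;\frac{|d\pi(Y)|}{2|\pi(y)|\log(1/|\pi(y)|)}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the Kobayashi ball of radius $2R$ about $x$. By \eqref{eq:ball} and \eqref{eq:depth}, $|G-G(x)|=O(\varepsilon)$ on $U$. Hence $|z_2|^2<C\varepsilon$ and $|\sigma z_1z_2-a|<C\varepsilon<a$ there. The second inequality gives $z_2\ne0$, so $\pi$ maps $U$ into $\D\setminus\{0\}$. A holomorphic disc in $\Omega$ centered at $y$ maps $\{|\zeta|<\tanh R\}$ into $U$. The assertion is now the Schwarz lemma for the punctured disc.
\end{proof}

\section{Failure of hyperbolicity and of comparability}\label{sec:negative}

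\begin{proof}[Proof of Theorem~\ref{thm:examples}, (3) and (4)]
Put $\iota(u,v)=\Psi(-e^{2u},\tanh v)$, $x=\iota(u,v)$ and $x'=\iota(u',v')$. By \eqref{eq:upper},
\[
 \limsup k_\Omega(x,x')\le\max\{|u-u'|,|v-v'|\}.
\]
The first two components of $G$ map $\Omega$ into the ball of $\C^2$ and send $\Psi(\zeta,\eta)$ to $(W(\eta),a)$. This parametrizes an affine slice of the ball, which is a complex geodesic. Hence $k_\Omega(x,x')\ge|v-v'|$.

Take $R>\max\{|u-u'|,|v-v'|\}$. For small $\mu$, almost shortest paths from $x$ to $x'$ stay within distance $R$ of $x$. Integrating Lemma~\ref{lem:local} along them gives
\[
 k_\Omega(x,x')\ge\frac{\tanh R}{2}\left|\log\frac{\ell e^{2u}+\frac12\log C}{\ell e^{2u'}+\frac12\log C}\right|\longrightarrow|u-u'|\tanh R.
\]
Letting $R\to\infty$ proves the limit in (3). For the four points $\iota(\pm T,0)$, $\iota(0,\pm T)$ the three sums tend to $4T,2T,2T$. So $\Omega$ is not Gromov hyperbolic.

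Let $f:\Omega\to\D$ be holomorphic, and expand $g=f\circ\psi(\cdot,0)=\sum g_j\xi^j$. Then $|g_j|\le2^j$ and $|g_{-j}|\le\mu^{j/4}$ for $j\ge0$. Therefore
\begin{equation}\label{eq:laurent}
 |g(\xi)-g_0|+|\xi g'(\xi)|\le C\bigl(|\xi|+\mu^{1/4}/|\xi|\bigr),\qquad 2\mu^{1/4}\le|\xi|\le\tfrac14 .
\end{equation}
Take $\xi=\mu^{1/8}$, $x=\psi(\xi,0)$ and $X=\xi\,\partial_\xi\psi(\xi,0)$. Applying \eqref{eq:laurent} to the functions with $f(x)=0$ gives $\gamma_\Omega(x;X)\lesssim\mu^{1/8}$. Lemma~\ref{lem:local} gives $\kappa_\Omega(x;X)\gtrsim1/\log(1/\mu)$, and \eqref{eq:depth} gives $\operatorname{dist}(x,\partial\Omega)\asymp\mu^{24}$. Since $24/200<1/8$, the first assertion of (4) follows.

Finally, \eqref{eq:laurent} shows that $c_\Omega(\iota(0,0),\iota(u,0))\to0$ for fixed $u$, whereas the Kobayashi distance tends to $|u|$. Take $u=j$ and then $\mu=\mu_j$ small.
\end{proof}

\section{Scaling limits in Levi corank at most two}\label{sec:scaling}

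Let now $\Omega=\{r<0\}\subset\C^n$ be any smooth bounded pseudoconvex domain. We take $r\in C^\infty(\C^n)$ positive off $\overline\Omega$ and equal to the signed distance near $\partial\Omega$. For $q\in\partial\Omega$ let $\nu(q)$ be the outer unit normal, and put $q_t=q-t\nu(q)$. Convergence of functions means locally uniform convergence of all derivatives on $\C^n$.

Write $(z,w)\in\C^{n-1}\times\C$. A \emph{triangular map of height} $t>0$ is a polynomial automorphism
\[
 \Theta(z,w)=(\theta(z),tw+h(z)),\qquad \theta(0)=0,\quad h=O(|z|^2).
\]
A \emph{chart at $(q,t)$} is a map $\Phi=q+U\Theta$, where $\Theta$ is triangular of height $t$ and $U$ is unitary with $U(0,1)=\nu(q)$. Thus $\Phi(0,-s)=q_{st}$, and $D\Phi$ is constant on the $w$-axis. A \emph{model} is a function $\Ree w+P(z)$, with $P$ a plurisubharmonic polynomial, whose zero set contains no germ of a complex curve.

\begin{definition}
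The domain $\Omega$ is \emph{uniformly of finite type} if there are charts $\Phi_{q,t}$, for $q\in\partial\Omega$ and small $t>0$, such that:
\begin{enumerate}
\item the degrees of $\Phi_{q,t}$ and $\Phi_{q,t}^{-1}$ are bounded;
\item $\Phi_{q,t}-q\to0$ as $t\to0$, uniformly in $q$;
\item with $r_{q,t}=t^{-1}r\circ\Phi_{q,t}$, every sequence $r_{q_j,t_j}$ with $t_j\to0$ has a subsequence converging to a model.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:scaling}
The domains of Theorem~\ref{thm:positive} are uniformly of finite type.
\end{proposition}

\subsection{A normal form}
Let $\PP$ be the set of real $\varrho\in C^\infty(\C^n)$ with $\varrho(0)=0$ and $d\varrho(0)=d\Ree w$, whose Levi form is nonnegative on $\ker\partial\varrho$ at every zero where $d\varrho\ne0$. This set is closed. It is invariant under $\varrho\mapsto t^{-1}\varrho\circ\Theta$ for triangular $\Theta$ of height $t$. Call a polynomial \emph{mixed} if each of its monomials has both a holomorphic and an antiholomorphic factor.

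Suppose that $z=(z',z'')$ and that the Levi form of $\varrho\in\PP$ at $0$ is positive definite in $z''$. For every $N\ge2$ there is a triangular map $\Theta_\varrho$ of height $1$, of degree at most $N^2$ together with its inverse, and continuous in $\varrho$, such that
\begin{equation}\label{eq:normal}
 \varrho\circ\Theta_\varrho=\Ree w+|z''|^2+A(z')+\Ree\sum_iz''_iB_i(z')+\mathcal E .
\end{equation}
Here $A$ and $B_i$ are mixed polynomials of degree at most $N$. The error $\mathcal E$ is a finite sum of smooth functions times monomials of size $|w|^2$, $|w||z|$, $|z''|^2|z|$ or $|z|^{N+1}$, with uniform bounds when $\varrho$ varies in a compact set.

To see this, regard the Taylor series of $\varrho$ as a series in independent variables $(z,w;\bar z,\bar w)$. Solve $\varrho(z,h(z);0,0)=0$ formally for $h$. Then $F=\varrho(z,h;\bar z,\bar h)$ has only mixed terms. Next solve $\partial_{\bar z''}F(z',g(z');0)=0$ for $g$, which is possible because $F_{z''\bar z''}(0)$ is invertible. The substitution $z''\mapsto F_0z''+g(z')$, with a matrix $F_0$ normalizing the Levi form in $z''$, removes all terms $\bar z_i''z'^\alpha$ and their conjugates. Truncating $h$ and $g$ at degree $N$ gives \eqref{eq:normal}.

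We need two consequences of pseudoconvexity. Let $A^{(d)}$ denote the homogeneous part of $A$ of degree $d$.
\begin{enumerate}
\item[(N1)] If a function of the form \eqref{eq:normal} with $\mathcal E=0$ lies in $\PP$, then $A$ is plurisubharmonic and all $B_i$ vanish. Indeed, the function is plurisubharmonic. Its Levi form in the $z'$-directions is nonnegative and affine in $z''$, so the $B_i$ are pluriharmonic. They are mixed, hence zero.
\item[(N2)] Let $\Gamma$ be a complex line through $0$ in the $z'$-space. If $A|_\Gamma\equiv0$, the type at $0$ is at least $N+1$. Otherwise the order $d$ of $A|_\Gamma$ is even. Indeed, restrict to $z'\in\Gamma$, $z''=0$, substitute $(sz',s^dw)$, divide by $s^d$, and let $s\to0$. This shows that the nonzero homogeneous polynomial $\Delta(A^{(d)}|_\Gamma)$ is nonnegative.
\end{enumerate}
In particular $A^{(2)}=0$ implies $A^{(3)}=0$, and a weakly pseudoconvex point has type at least $4$. Below, $\|\cdot\|$ applied to polynomials is the sum of the moduli of the coefficients.

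\subsection{Compact families of corank one}

\begin{lemma}\label{lem:corank1}
Let $\mathcal R\subset\PP$ be compact, and let each $\varrho\in\mathcal R$ have finite type and Levi corank at most $1$ at $0$. There are triangular maps $\Theta_{\varrho,t}$ of height $t\in(0,1]$, with bounded coefficients and with $\Theta_{\varrho,t}^{\pm1}$ of bounded degree, such that:
\begin{enumerate}
\item their inverses are bounded when $t$ is bounded away from $0$;
\item if $t_j\to0$ and $\varrho_j\in\mathcal R$, then $\Theta_{\varrho_j,t_j}\to0$, and a subsequence of $t_j^{-1}\varrho_j\circ\Theta_{\varrho_j,t_j}$ converges to a model.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it suffices to treat a neighborhood of one $\varrho_0\in\mathcal R$. After a unitary change of $z$, use \eqref{eq:normal} with $z'\in\C$ and with $N$ at least the type of $\varrho_0$. By (N2) and continuity, $\|A\|$ is bounded below near $\varrho_0$. Define $\tau>0$ by
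\[
 t^{-1}\|A(\tau\,\cdot)\|+t^{-1/2}\sum_i\|B_i(\tau\,\cdot)\|=1,
\]
and put $\Theta_{\varrho,t}(z,w)=\Theta_\varrho(\tau z',\sqrt t\,z'',tw)$. Then $\tau\lesssim t^{1/N}$, and $\tau$ is bounded below when $t$ is. As $t\to0$, every term of the rescaled error $t^{-1}\mathcal E$ tends to $0$. By (N1), every limit is therefore $\Ree w+|z''|^2+P(z')$, with $P$ subharmonic, mixed, and of norm $1$. Along a complex curve in the zero set, the subharmonic functions $|z''|^2$ and $P$ have harmonic sum, so each is harmonic. This forces $z''$ and $z'$, and then $w$, to be constant.
\end{proof}

\subsection{Corank two}

\begin{lemma}\label{lem:quartic}
Let $P$ be a mixed plurisubharmonic polynomial of degree $4$ on $\C^2$. If $P^{(4)}$ vanishes identically on no complex line through $0$, then $\Ree w+|z''|^2+P(z')$ is a model.
\end{lemma}

\begin{proof}
Otherwise, as above, $P$ is harmonic along a nonconstant curve germ in $\C^2$, through a point $x_0$ say. Polarization gives
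\[
 P(x,\bar y)-P(x,\bar x_0)-P(x_0,\bar y)+P(x_0,\bar x_0)=0
\]
for $x,y$ on the germ. The left side is a holomorphic polynomial in $x$ and an antiholomorphic one in $y$. So the identity extends to the Zariski closure of the germ. This closure contains a branch at infinity $x(\xi)=\xi^mv+o(|\xi|^m)$, $|\xi|\to\infty$, with $v\ne0$ and $m\ge1$. Put $x=y=x(\xi)$. Since $P$ is mixed, the last three terms are $O(|\xi|^{3m})$. Hence $P^{(4)}(\xi^mv)=o(|\xi|^{4m})$, so $P^{(4)}$ vanishes on $\C v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scaling}]
It is enough to construct the charts for $q$ in a small compact neighborhood $V$ of a given $p\in\partial\Omega$. Choose unitary maps $U_q$, continuous in $q$, with $U_q(0,1)=\nu(q)$. Put $\varrho_q=r(q+U_q\,\cdot)\in\PP$. If the corank at $p$ is at most $1$, apply Lemma~\ref{lem:corank1} to $\{\varrho_q:q\in V\}$.

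Suppose that the corank at $p$ is $2$. Let $z'\in\C^2$ be the null directions at $p$, and use \eqref{eq:normal} with $N=5$, obtaining $\Theta_q$ and $A_q$. We have $A_p^{(2)}=0$, and the type at $p$ is less than $6$. By (N2), $A_p$ has order exactly $4$ on every complex line. Shrinking $V$, we may assume that for all $q\in V$ the quartic $A_q^{(4)}$ vanishes on no complex line. Put
\[
 s_q=\|A_q^{(2)}\|^{1/2}+\|A_q^{(3)}\|,\qquad S_s(z,w)=(sz',s^2z'',s^4w),\qquad
 \varrho_{q,s}=s^{-4}\varrho_q\circ\Theta_q\circ S_s .
\]
We may also assume $s_q\le1$. The functions $\varrho_{q,s}$ with $s_q\le s\le1$, $s>0$, are bounded in $C^\infty(\C^n)$, because $A^{(2)}_q/s^2$ and $A^{(3)}_q/s$ are bounded and the $B_i$ have order at least $2$. By (N1) and Lemma~\ref{lem:quartic}, each of their limits as $s\to0$ is a model
\begin{equation}\label{eq:quarticmodel}
 \Ree w+|z''|^2+Q^{(2)}(z')+Q^{(3)}(z')+A^{(4)}_{q_\infty}(z').
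\end{equation}

Let $\mathcal R$ be the closure of $\{\varrho_{q,s_q}:s_q>0\}$. It is compact. Each element is either some $\varrho_{q,s_q}$ or a model \eqref{eq:quarticmodel}, so it has finite type at $0$. In both cases its quadratic and cubic parts in $z'$ do not both vanish. By (N2) the quadratic part is nonzero, so the corank at $0$ is at most $1$. Lemma~\ref{lem:corank1} thus applies to $\mathcal R$. Define
\[
 \Phi_{q,t}=
 \begin{cases}
 q+U_q\,\Theta_q\circ S_{t^{1/4}},& t\ge s_q^4,\\
 q+U_q\,\Theta_q\circ S_{s_q}\circ\Theta_{\varrho,\,t/s_q^4},& t<s_q^4,\quad \varrho=\varrho_{q,s_q}.
 \end{cases}
\]
The degrees are bounded. As $t\to0$, one of the factors $S$ and $\Theta_{\varrho,t/s_q^4}$ is small, so $\Phi_{q,t}-q\to0$.

Now take a sequence with $t\to0$ and pass to subsequences. In the first case the limit is \eqref{eq:quarticmodel}. In the second case, if $t/s_q^4\to0$, Lemma~\ref{lem:corank1} gives a model. If $t/s_q^4\to t'>0$, then $s_q\to0$, so $\varrho$ tends to a model $\rho$. Also $\Theta_{\varrho,t/s_q^4}$ tends to a triangular map $\Theta$ of height $t'$. The limit $\rho\circ\Theta/t'$ is again a model.
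\end{proof}

\section{The Carath\'eodory metric on domains uniformly of finite type}\label{sec:car}

It remains to prove the following general statement.

\begin{theorem}\label{thm:uniform}
Let $\Omega$ be uniformly of finite type, and put $\|X\|_{q,t}=|D\Phi_{q,t}(0)^{-1}X|$. Then, for small $t$,
\begin{equation}\label{eq:metrics}
 \gamma_\Omega(q_t;X)\asymp\kappa_\Omega(q_t;X)\asymp\|X\|_{q,t},
\end{equation}
and $(\Omega,k_\Omega)$ is Gromov hyperbolic.
\end{theorem}

All estimates below are uniform in $q$ and hold for small $t$. By the definition, on every fixed ball the functions $r_{q,t}$ are bounded in $C^2$, and $\LL r_{q,t}\ge-o(1)$ as $t\to0$.

\begin{lemma}[Change of scale]\label{lem:scale}
\leavevmode
\begin{enumerate}
\item[(a)] The polynomial maps $\zeta\mapsto\Phi_{q,t}^{-1}(q+t\zeta)$ have bounded coefficients.
\item[(b)] The same is true of $\Phi_{q,s}^{-1}\circ\Phi_{q,t}$ when $s/t$ stays in a compact subset of $(0,\infty)$.
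\item[(c)] There is $\Lambda\ge2$ such that $\Phi_{q,t}(\overline\B_3)\subset\Phi_{q,\Lambda t}(\B_{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps in (a) and (b) are polynomial maps $T$ of bounded degree with $T(0)=0$. Moreover $r_{q,s}\circ T$ is bounded in $C^1(\B)$, where $s=t$ in (a). Suppose that a sequence $T_j$ with $s_j\to0$ has coefficients of norm tending to infinity. We may assume that $r_{q_j,s_j}$ tends to a model $\rho$. Choose $\epsilon_j\to0$ with $\max_{|\zeta|\le\epsilon_j}|T_j|=1$. A subsequence of $T_j(\epsilon_j\,\cdot)$ converges to a nonconstant polynomial map $T$ with $\rho\circ T=0$. This is impossible for a model.

If (c) fails, there are $s_j\to0$ and $t_j=o(s_j)$ such that $T_j=\Phi_{q_j,s_j}^{-1}\circ\Phi_{q_j,t_j}$ does not map $\overline\B_3$ into $\B_{1/2}$. Here $r_{q_j,s_j}\circ T_j=(t_j/s_j)r_{q_j,t_j}\to0$. The preceding argument shows that $T_j$ is bounded. A limit $T$ is then nonconstant and satisfies $\rho\circ T=0$, again a contradiction.
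\end{proof}

\begin{lemma}\label{lem:P}
For every $M$ there is $\eta>0$ such that, for all $q$ and all small $t$, some $\lambda\in C^\infty(\C^n)$ satisfies $0\le\lambda\le1$ and $\LL\lambda\ge M$ on $\overline\B_3\cap\{|r_{q,t}|\le\eta\}$.
\end{lemma}

\begin{proof}
Otherwise the assertion fails for some $q_j$, $t_j\to0$ and $\eta_j\to0$, and we may assume that $r_{q_j,t_j}$ tends to a model $\rho$. The function given by (P) for $\overline\B_3\cap\{\rho=0\}$, extended by a cutoff, works for all large $j$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:metrics}]
Since $r_{q,t}(0,-1)=-1$, the chart $\Phi_{q,t}$ maps a ball of fixed radius about $(0,-1)$ into $\Omega$. Hence $\kappa_\Omega(q_t;X)\lesssim\|X\|_{q,t}$. We must bound $\gamma_\Omega$ from below.

Fix a smooth function $\chi$ with $2\le\chi\le3\Lambda$, equal to $2$ on $\B$ and to $3\Lambda$ outside $\B_2$. Choose $M\ge10$ with $\LL(M|\zeta|^2-\chi)\ge1$. Take $\eta$ from Lemma~\ref{lem:P}, and put $\epsilon=\eta/(4\Lambda)$. Then fix $t_*$ so small that the lemmas apply, and $\LL r_{q,t}\ge-\epsilon/2$ on $\B_4$, for $t\le t_*$.

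Let $q\in\partial\Omega$ and $0<\delta<t_*/\Lambda$. Put $t_k=\Lambda^k\delta$ for $0\le k\le K$, where $K$ is the last index with $t_K\le t_*$. Write $\Phi_k$, $r_k$, $\lambda_k$ for the objects attached to $(q,t_k)$. The functions $\varphi_k=\chi-\lambda_k$ satisfy
\[
 1\le\varphi_k\le3\Lambda,\qquad \varphi_k\le2\ \text{ on }\overline\B,\qquad \varphi_k>2\Lambda\ \text{ outside }\B_2.
\]

\smallskip\noindent\emph{Step 1: a bumped domain.}
Let $D$ be the set of $y\in\Phi_K(\B)$ such that
\begin{equation}\label{eq:bump}
 r(y)<\epsilon t_k\,\varphi_k(\Phi_k^{-1}(y))\qquad\text{for every $k$ with }y\in\Phi_k(\B_3).
\end{equation}
We claim that $D$ is open and pseudoconvex. The zeros of $r_k-\epsilon\varphi_k$ lie in $\{0<r_k<\eta\}$, where $\LL(r_k-\epsilon\varphi_k)\ge\epsilon/2$ on $\B_3$. So the $k$th inequality defines a locally pseudoconvex subset of $\Phi_k(\B_3)$.

Given $y\in\overline D$, let $j$ be the first index with $y\in\Phi_j(\B_3)$. Take a neighborhood $V\subset\Phi_j(\B_3)$ of $y$ which, if $j\ge1$, misses $\Phi_{j-1}(\overline\B_2)$. By Lemma~\ref{lem:scale}(c), the inequalities with $k\ge j$ are imposed on all of $V$, and those with $k\le j-2$ nowhere on $V$. Where the inequality with $k=j-1$ is imposed, we are in $\Phi_j(\B)$, and the $j$th inequality gives
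\[
 r<2\epsilon t_j=2\Lambda\epsilon t_{j-1}<\epsilon t_{j-1}\,\varphi_{j-1}\circ\Phi_{j-1}^{-1}.
\]
So that inequality is redundant on $V$. Thus $D$ is locally a finite intersection of pseudoconvex open sets, which proves the claim.

\smallskip\noindent\emph{Step 2: balls inside $D$.}
There is a fixed $c\in(0,\frac14)$ with the following property. Let $y\in\overline\Omega\cap\Phi_K(\B_{3/4})$, and let $k$ be the first index with $y\in\Phi_k(\B_{3/4})$. Let $B_y$ be the ball of radius $c$ about $\Phi_k^{-1}(y)$. Then $\Phi_k(B_y)\subset D$.

Indeed, $\Phi_k(B_y)\subset\Phi_K(\B)$, and on this set $r\le Cct_k<\epsilon t_k/\Lambda$ if $c$ is small. This gives \eqref{eq:bump} for all indices $\ge k-1$. If $k\ge2$, then $\Phi_{k-1}^{-1}\circ\Phi_k$ is uniformly Lipschitz on $\B$ by Lemma~\ref{lem:scale}(b), and it sends the center of $B_y$ outside $\B_{3/4}$. For small $c$ the set $\Phi_k(B_y)$ therefore misses $\Phi_{k-1}(\B_{1/2})$, and the remaining inequalities are not imposed on it.

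\smallskip\noindent\emph{Step 3: $L^2$ functions on $D$.}
The set $D'=\Phi_0^{-1}(D)$ contains $\B_c$, by Step 2 with $y=q$. On $D'\cap\overline\B$ we have $r_0<\eta$. Consider there
\[
 u=2+\lambda_0-8|\zeta|^2+4r_0/\eta .
\]
It is negative where $|\zeta|=1$ and where $r_0\le-\eta$, and $\LL u\ge1$ elsewhere. Hence $v=\max\{u,0\}$, extended by zero, is plurisubharmonic on $D'$, and $0\le v\le7$. After decreasing $c$ we have $v=u$ and $\LL v\ge1$ on $\B_c$.

Put $e=(0,-c/2)$, and fix a cutoff $\vartheta$ supported in $\B_c$ and equal to $1$ near $e$. For a large fixed $C_1$ the weight
\[
 \phi=C_1v+(n+1)\vartheta\log|\zeta-e|^2
\]
is plurisubharmonic and uniformly bounded above on $D'$, with $\LL\phi\ge1$ on $\B_c$. Given a linear form $l$ of norm $1$, solve $\bar\partial g=l\,\bar\partial\vartheta$ by (H). The singularity of $\phi$ forces $g$ to vanish to second order at $e$. So $f=\vartheta l-g$ is holomorphic on $D'$, with $df_e=l$ and $\int_{D'}|f|^2\le C$.

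Put $F=f\circ\Phi_0^{-1}$. The polynomial automorphism $\Phi_k^{-1}\circ\Phi_0$ has constant Jacobian. This constant has modulus at most $1$, because the map sends $\B_3$ into itself. In the notation of Step 2 we get
\begin{equation}\label{eq:L2}
 \int_{B_y}|F\circ\Phi_k|^2\le C.
\end{equation}
By the mean value inequality, $|F|\le C$ on $\overline\Omega\cap\Phi_K(\B_{3/4})$.

\smallskip\noindent\emph{Step 4: passage to $\Omega$.}
Fix a cutoff $\vartheta_1$ supported in $\B_{3/4}$ and equal to $1$ on $\B_{2/3}$. Put $F_1=(\vartheta_1\circ\Phi_K^{-1})F$, extended by zero to $\overline\Omega$. On the support of $\bar\partial F_1$ the index in Step 2 is $k=K$. Since $t_K>t_*/\Lambda$, the map $\Phi_K^{-1}$ has bounded coefficients by Lemma~\ref{lem:scale}(a). By \eqref{eq:L2} and Cauchy's estimates, $\bar\partial F_1$ is bounded in every $C^s(\overline\Omega)$, independently of $q$, $\delta$ and $l$. By (K) and the Sobolev embedding there is $g_1$ with $\bar\partial g_1=\bar\partial F_1$ and $\|g_1\|_{C^1(\overline\Omega)}\le C$.

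Thus $F_1-g_1$ is holomorphic and uniformly bounded on $\Omega$. Evaluating its differential at $\Phi_0(e)=q_{c\delta/2}$, with a suitable $l$, gives
\[
 C\gamma_\Omega(q_{c\delta/2};X)\ge\|X\|_{q,\delta}-C|X|.
\]
As $\Phi_{q,\delta}-q\to0$, we have $|X|=o(\|X\|_{q,\delta})$. By Lemma~\ref{lem:scale}(b), $\|X\|_{q,\delta}\asymp\|X\|_{q,c\delta/2}$. This proves \eqref{eq:metrics}.
\end{proof}

\section{The four-point inequality}\label{sec:hyp}

The next criterion is a version of that of Wang and Zimmer \cite{WZ}. We include a direct proof, in the spirit of the cone construction of Bonk and Schramm \cite{BS}.

\begin{lemma}\label{lem:criterion}
Let $\Omega\subset\C^n$, $n\ge2$, be a smooth bounded pseudoconvex domain. Let $F(x;\cdot)$ be a continuous family of norms on $\Omega$ whose integrated distance is bi-Lipschitz to $k_\Omega$. Suppose that, for some $\alpha>0$ and all $0<s\le t\le t_0$,
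\begin{equation}\label{eq:expansion}
 |dr_q(X)|\lesssim tF(q_t;X)\lesssim|X|,\qquad F(q_t;X)\lesssim(s/t)^\alpha F(q_s;X).
\end{equation}
Then $(\Omega,k_\Omega)$ is Gromov hyperbolic.
\end{lemma}

\begin{proof}
The second estimate gives $|X|\lesssim s^\alpha F(q_s;X)$. Decrease $t_0$, and use coordinates $(q,h)\in\partial\Omega\times[0,\infty)$ for the point $q_t$ with $t=t(h)=t_0e^{-h}$. A tangent vector $(\xi,\dot h)$ corresponds to $X=\xi-t\,d\nu(\xi)+t\dot h\nu$. We have $dr_q(X)=t\dot h$. Also $F(q_t;t\,d\nu(\xi))\lesssim|\xi|$, so this term is at most $\frac12F(q_t;\xi)$ when $t_0$ is small. Hence
\[
 F(q_t;X)\asymp|\dot h|+N_h(\xi),\qquad
 N_h(\xi)=\max_{0\le u\le h}e^{\alpha(h-u)}F(q_{t(u)};\xi).
\]
Let $d$ be the length distance of $|\dot h|+N_h(\xi)$ on the collar. The collar is then a proper geodesic space. Its complement in $\Omega$ is relatively compact, so it is quasi-isometric to $(\Omega,k_\Omega)$, which is proper and geodesic as well.

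The boundary $\partial\Omega$ is connected. Let $d_h$ be the distance on it induced by $N_h$. Then
\begin{equation}\label{eq:contract}
 d_u\le e^{-\alpha(h-u)}d_h,\qquad u\le h .
\end{equation}
Let $x=(q,h)$ and $y=(q',h')$. Projecting a path from $x$ to $y$ to its lowest level $u$ gives
\[
 d(x,y)=\inf_{0\le u\le\min\{h,h'\}}\bigl(h+h'-2u+d_u(q,q')\bigr).
\]
Let $\Delta$ be the diameter of $d_0$, and let $H(x,y)$ be the supremum of the $u\in[0,\min\{h,h'\}]$ with $d_u(q,q')\le\Delta$. If $H(x,y)<u\le\min\{h,h'\}$, then \eqref{eq:contract} gives $d_u(q,q')\ge\Delta e^{\alpha(u-H(x,y))}$. Therefore
\[
 d(x,y)=h+h'-2H(x,y)+O(1).
\]
So $(x|y)=H(x,y)+O(1)$ for a base point at level $0$. Finally, \eqref{eq:contract} and the triangle inequality for $d_u$ give
\[
 H(x,z)\ge\min\{H(x,y),H(y,z)\}-\alpha^{-1}\log2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:uniform} and~\ref{thm:positive}]
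By \eqref{eq:metrics}, $\gamma_\Omega\asymp\kappa_\Omega$ near the boundary, and hence everywhere. We apply Lemma~\ref{lem:criterion} with $F=\gamma_\Omega$. Boundedness of $dr_{q,t}(0)$ gives $|dr_q(X)|\lesssim t\|X\|_{q,t}$. Lemma~\ref{lem:scale}(a) gives $t\|X\|_{q,t}\lesssim|X|$. Lemma~\ref{lem:scale}(c) and the Schwarz lemma give $\|X\|_{q,\Lambda t}\le\frac16\|X\|_{q,t}$. Iterating this and using Lemma~\ref{lem:scale}(b), we obtain \eqref{eq:expansion} with $\Lambda^\alpha=6$. This proves Theorem~\ref{thm:uniform}. Together with Proposition~\ref{prop:scaling}, it gives Theorem~\ref{thm:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (3) holds, Theorem~\ref{thm:positive} applies to every member of $\mathcal D$; for $m<4$ the corank is $0$ by (N2). If (3) fails, then either $c\ge2$ and $m\ge6$, or $c\ge3$ and $m\ge4$. In the first case $\mathcal D$ contains the $n$-dimensional version of $\Omega_6$, and in the second that of $\Omega_4$. By Theorem~\ref{thm:examples}, both (1) and (2) then fail.
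\end{proof}

\section{A hyperbolic domain with non-comparable metrics}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $G'(z)=(\det z,z\otimes z\otimes z)$ and $G=(w,G')$, so that the domain is $\Omega=G^{-1}(\B)$. As in Section~\ref{sec:type}, it is smooth, pseudoconvex and of type at most $6$. At $(0,1)$, directions of rank one have contact $6$. The quartic term $|\det z|^2$ depends on all four variables in any linear coordinates, so the Catlin multitype there is $(1,4,4,4,4)$. Hence this point is not $h$-extendible.

For $x=(z,w)\in\Omega$ and $X=(Z,W)$, put $\delta=1-|G(x)|^2$ and
\[
 F(x;X)=\frac{|\langle dG(X),G(x)\rangle|}{\delta}+\frac{|dG(X)|}{\delta^{1/2}}+\frac{|Z|}{\delta^{1/6}} .
\]
We claim that $\hat\kappa_\Omega\asymp F$.

The first two terms are $O(\kappa_\Omega)$ by contraction under $G$. If $f$ is a holomorphic disc centered at $x$, then \eqref{eq:ball} gives
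\begin{equation}\label{eq:disc}
 |G(f(\zeta))-G(x)|\lesssim\delta^{1/2},\qquad|\zeta|\le\tfrac12 .
\end{equation}
So the cube of each matrix entry of $f$ varies by $O(\delta^{1/2})$ on this smaller disc. By connectedness, the entry itself varies by $O(\delta^{1/6})$. Cauchy's estimate bounds the third term. Since $F$ is a norm, $F\lesssim\hat\kappa_\Omega$.

For the converse, note that $|dG(X)|\ge|W|$ and $|dG(X)|\ge|z|^2|Z|$. Near boundary points with $z\ne0$ we thus have $|dG(X)|\gtrsim|X|$, and an inscribed ball gives $\kappa_\Omega\lesssim F$. So let $|w|\ge\frac12$ and $F(x;X)\le1$. Multiplying $z$ by unitary matrices, we may assume that $z=\operatorname{diag}(\theta b,b)$ with $|\theta|\le1$. Expand $Z$ in the basis of rank-one matrices
\[
 \begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
 \begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
 \begin{pmatrix}-\theta&-\theta\\1&1\end{pmatrix},\quad
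 \begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
The first three are annihilated by $d\det_z$. Hence each of the four summands $Y$ satisfies
\[
 \det Y=0,\qquad |d{\det}_z(Y)|\le\delta^{1/2},\qquad |z|^2|Y|+|Y|^3\lesssim\delta^{1/2}.
\]
It follows that $g(\zeta)=G'(z+\zeta Y)-G'(z)$ is $O(|\zeta|\delta^{1/2})$ for $|\zeta|\le1$. Put
\[
 f_Y(\zeta)=\bigl(z+\zeta Y,\ w-\langle g(\zeta),G'(z)\rangle/\bar w\bigr).
\]
Then $G\circ f_Y-G(x)$ is orthogonal to $G(x)$, so $|G\circ f_Y|^2\le1-\delta+C|\zeta|^2\delta$. Thus $\kappa_\Omega(x;f_Y'(0))\lesssim1$. The remainder $X-\sum_Yf_Y'(0)$ has the form $(0,W')$, with $|W'w|=|\langle dG(X),G(x)\rangle|\le\delta$. It therefore also has bounded Kobayashi length. This proves the claim.

Replacing $dG$ and $G$ at $q_t$ by their values at $q$ changes $F$ by $O(|X|)$. Hence, for small $t$,
\[
 F(q_t;X)\asymp t^{-1}|\partial r_q(X)|+t^{-1/2}|dG_q(X)|+t^{-1/6}|X|.
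\]
So \eqref{eq:expansion} holds with $\alpha=\frac16$, and $\Omega$ is Gromov hyperbolic.

Finally, we use non-convexity of the Kobayashi indicatrix, an obstruction exploited by Forn\ae ss and Rong \cite{FR} for the squeezing function. Take $x=(0,w)$ and $X=(I,0)$. If $f(0)=x$ and $f'(0)=\lambda X$, the determinant of the matrix part of $f$ is $\lambda^2\zeta^2+O(\zeta^3)$. By \eqref{eq:disc}, $|\lambda|\lesssim\delta^{1/4}$. Consequently
\[
 \kappa_\Omega(x;X)\gtrsim\delta^{-1/4},\qquad
 \gamma_\Omega(x;X)\le\hat\kappa_\Omega(x;X)\lesssim\delta^{-1/6}.\qedhere
\]
\end{proof}

\end{document}
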